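\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\MC}{\mathrm{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rh}{r_{1,1/2}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A div-curl proof of the nonlinear Calder\'on-Zygmund inequality]{A div-curl proof of the nonlinear Calder\'on-Zygmund inequality for maps}
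\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By cutting off the differential of a map in both the source and the target, we give a short proof of the nonlinear Calder\'on-Zygmund inequality of G\"uneysu and Pigola, which also removes the Lipschitz assumption, the lower Ricci bound and the zero order term from their statement.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $\psi:(M,g)\to(N,h)$ be an isometric immersion. Its mean curvature vector $\MC_\psi$ is only the trace of its second fundamental form $\II_\psi$, so it gives no pointwise bound on $\II_\psi$. Integral bounds are possible, because the two tensors are the Laplacian $\Delta\psi$ and the Hessian $\Hess(\psi)$ of the map. If $N=\IR^n$, one can apply the scalar Calder\'on-Zygmund inequalities of \cite{GP1} to the components of $\psi$. For curved targets, B.~G\"uneysu and S.~Pigola proved the following result \cite[Theorem A]{GP2}. Here $\rh$ is the $\CC^{1,1/2}$-harmonic radius, recalled in Section \ref{notation}.

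\begin{theorem*}[G\"uneysu-Pigola]
Let $M$, $N$ be complete connected Riemannian manifolds of dimensions $m$, $n$, with $\rh(M)>0$, $\rh(N)>0$ and $\ric_M\geq -A$, where $A\geq0$. Given $1<p<\infty$, there is $C=C(p,m,n,A)>0$ such that
\begin{equation}\label{old}
C^{-1}\|\Hess(\psi)\|_p\leq\|\Delta\psi\|_p+r^{-1}\|d\psi\|_p+\rh(N)^{-1}\|d\psi\|_{2p}^2+r^{-2}\|\dist_N(\psi,o)\|_p
\end{equation}
whenever $o\in N$, $0\leq\LLL\leq\infty$, the map $\psi\in\CC^2(M,N)$ is $\LLL$-Lipschitz, and
\[
r=\min\Big(\rh(M),\frac{\rh(N)}{\max(\LLL,1)},1\Big),\qquad \infty/\infty:=1.
\]
\end{theorem*}

Their proof applies the interior $\WW^{2,p}$-estimate for elliptic operators with variable coefficients \cite[Theorem 9.11]{GT} to the components of $\psi$ in harmonic charts. The Lipschitz bound ensures that a ball of uniform size is mapped into a single chart. The resulting zero order term depends on that chart, and $M$ is split into two regions in order to compare it with $\dist_N(\psi,o)$. Finally, the Ricci bound provides a covering of bounded multiplicity. The survey \cite[Theorem 5.19]{Pi} outlines the same strategy, and we know of no other proof. The heat kernel methods of \cite{CCT,HW} yield Calder\'on-Zygmund inequalities for real-valued functions, under curvature assumptions.

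We give an argument that needs none of these four steps and proves more.

\begin{theoremA}\label{main}
Let $M$, $N$ be complete connected Riemannian manifolds of dimensions $m$, $n$, with $\rh(M)>0$ and $\rh(N)>0$. Given $1<p<\infty$, there is $C=C(p,m,n)>0$ such that, for every $\psi\in\CC^2(M,N)$ and every real number $r$ with $0<r\leq\rh(M)$,
\begin{equation}\label{new}
C^{-1}\|\Hess(\psi)\|_p\leq\|\Delta\psi\|_p+r^{-1}\|d\psi\|_p+\rh(N)^{-1}\|d\psi\|_{2p}^2.
\end{equation}
If $\rh(N)=\infty$, the last term is absent, even when $\|d\psi\|_{2p}=\infty$.
\end{theoremA}

This contains the theorem of G\"uneysu and Pigola: the number $r$ in \eqref{old} is admissible in \eqref{new}, except in the degenerate case $r=0$, where \eqref{old} is trivial. Since an isometric immersion has $|d\psi|^2=m$, we also recover \cite[Corollary B]{GP2}, now without the extrinsic diameter and the Ricci bound.

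\begin{corollaryA}
In the situation of Theorem \ref{main}, let $M$ be compact and let $\psi$ be an isometric immersion. Then, for some $C=C(p,m,n)>0$,
\[
C^{-1}\|\II_\psi\|_p\leq\|\MC_\psi\|_p+\vol(M)^{1/p}\big(\rh(M)^{-1}+\rh(N)^{-1}\big).
\]
\end{corollaryA}

The idea is to cut off $d\psi$ instead of $\psi$. Up to lower order terms, the curl of $d\psi$ vanishes and its divergence is $\Delta\psi$. This system is of first order, so the cut-off is differentiated only once and no zero order term appears. We let the cut-off depend on $\psi(z)$ as well as on $z$, which keeps the image inside one chart of $N$. The cost is an error of size $|d\psi|^2$, and the Christoffel symbols of $N$ produce such a term anyway. The local estimate obtained in this way is then integrated over the centers of the two charts.

The only result we import from harmonic analysis or elliptic theory is the $\LL^p$-boundedness of the second order Riesz transforms on $\IR^m$. It also underlies \cite[Theorem 9.11]{GT}, and it cannot be avoided, since it follows from \eqref{old} with $M=\IR^m$, $N=\IR$ by dilation.

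The individual tools are known. The view of $d\psi$ as a closed vector-valued $1$-form goes back to Eells and Sampson \cite{ES}. Lemma \ref{divcurl} below is the classical div-curl inequality, that is, the flat case for $1$-forms of the $\LL^p$-Gaffney inequality; see Scott \cite{Sc} for closed manifolds. Localization by compactly supported functions on the target is used by Convent and Van Schaftingen \cite{CV} to define Sobolev maps. Freezing coefficients, and averaging in place of covering, are standard devices. What we contribute is their combination into a proof of \eqref{new}.

\section{Some notation}\label{notation}

All manifolds are smooth, connected, complete and without boundary. Open geodesic balls are written $B_s(x)$, with a superscript for the manifold if needed. Tensors carry the Hilbert-Schmidt norm, and $\|\cdot\|_p$ refers to the Riemannian measure. For $\psi\in\CC^2(M,N)$, the tensors $\Hess(\psi)=\nabla d\psi$ and $\Delta\psi=\operatorname{tr}_g\Hess(\psi)$ have the local components
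\begin{equation}\label{hess}
S^\alpha_{ij}=\partial_i\partial_j\psi^\alpha-{}^M\Gamma^k_{ij}\,\partial_k\psi^\alpha+{}^N\Gamma^\alpha_{\beta\gamma}(\psi)\,\partial_i\psi^\beta\partial_j\psi^\gamma,
\qquad(\Delta\psi)^\alpha=g^{ij}S^\alpha_{ij},
\end{equation}
with summation over repeated indices. Note that $S^\alpha_{ij}=S^\alpha_{ji}$. We write $X\lesssim Y$ if $X\leq cY$ for some $c=c(p,m,n)$.

As in \cite{GP2}, $\rh(x)$ is the supremum of the $\rho>0$ for which $B_\rho(x)$ carries a harmonic chart centered at $x$ with
\[
\tfrac12(\delta^{ij})\leq(g^{ij})\leq2(\delta^{ij}),\qquad
\sum_k\Big(\rho\sup|\partial_kg^{ij}|+\rho^{3/2}[\partial_kg^{ij}]_{1/2}\Big)\leq1\quad\text{for all }i,j,
\]
where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm. One sets $\rh(M)=\inf_x\rh(x)$. Replacing $g$ by $a^{-2}g$ divides this number by $a$.

Suppose that $\rh(M)>1$, and let $x\in M$. Take such a chart with $\rho>1$, restrict it to $B_1(x)$, and compose it with the constant matrix $(g_{ij}(x))^{1/2}$, whose eigenvalues lie in $[2^{-1/2},2^{1/2}]$. We call the result a \emph{normalized chart} at $x$. It satisfies
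\begin{equation}\label{chart}
g^{ij}(x)=\delta^{ij},\qquad\tfrac14(\delta^{ij})\leq(g^{ij})\leq4(\delta^{ij}),\qquad|\partial_kg^{ij}|\lesssim1\quad\text{on }B_1(x).
\end{equation}
In this chart $|\Gamma^k_{ij}|\lesssim1$, and Riemannian lengths, tensor norms and volumes are comparable to the Euclidean ones. Integrating $dg^{ij}$ along a minimizing geodesic from $x$ gives
\begin{equation}\label{freeze}
|g^{ij}-\delta^{ij}|\lesssim\dist(x,\cdot)\quad\text{on }B_1(x).
\end{equation}
Another standard consequence of \eqref{chart}, checked in the appendix, is
\begin{equation}\label{volume}
s^m\lesssim\vol\,B_s(x)\lesssim s^m\quad\text{for }0<s<1.
\end{equation}
The same facts hold on $N$ if $\rh(N)>1$.

\section{Proof of Theorem \ref{main}}\label{proofs}

We start with a local estimate at unit scale. For $\psi\in\CC^2(M,N)$, $x\in M$ and $y\in N$, put
\[
F=|\Delta\psi|+|d\psi|+|d\psi|^2,\qquad U_s(x,y)=B^M_s(x)\cap\psi^{-1}\big(B^N_s(y)\big).
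\]

\begin{theorem}\label{local}
Let $1<p<\infty$. There is $\eps=\eps(p,m,n)\in(0,1/4]$ such that, if $\rh(M)>1$ and $\rh(N)>1$, then for all $\psi\in\CC^2(M,N)$, $x\in M$ and $y\in N$,
\begin{equation}\label{loc}
\int_{U_\eps(x,y)}|\Hess(\psi)|^p\lesssim\int_{U_{2\eps}(x,y)}F^p.
\end{equation}
\end{theorem}

We shall deduce this from the Euclidean div-curl inequality.

\begin{lemma}\label{divcurl}
For $1<p<\infty$, every compactly supported Lipschitz map $V:\IR^m\to\IR^m$ satisfies
\[
\sum_{i,j}\|\partial_iV_j\|_p\lesssim\Big\|\sum_k\partial_kV_k\Big\|_p+\sum_{j,k}\|\partial_kV_j-\partial_jV_k\|_p.
\]
\end{lemma}

\begin{proof}
Let $T_{ij}$ be the operator on $\LL^2(\IR^m)$ with Fourier multiplier $\xi_i\xi_j/|\xi|^2$. Up to sign it is a product of two Riesz transforms, so $\|T_{ij}f\|_p\lesssim\|f\|_p$ for $f\in\LL^2\cap\LL^p$ \cite[Chapter II, \S4 and Chapter III, \S1]{St}. The claim follows from the identity
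\[
\partial_iV_j=T_{ij}\sum_k\partial_kV_k+\sum_kT_{ik}(\partial_kV_j-\partial_jV_k),
\]
which is immediate after taking Fourier transforms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix normalized charts at $x$ and $y$, and write $U_s=U_s(x,y)$. Let $\eps\in(0,1/4]$, to be chosen at the end; until then, no implicit constant depends on it. Define
\[
\zeta(z)=\Big(2\eps-\max\big\{\dist_M(z,x),\dist_N(\psi(z),y)\big\}\Big)_+,\qquad z\in M.
\]
This function is locally Lipschitz. Its support is a compact subset of the open set $U_1$, on which \eqref{hess} is valid. Since $d\zeta=0$ almost everywhere on $\{\zeta=0\}$, we have
\begin{equation}\label{cut}
\eps1_{U_\eps}\leq\zeta\leq1_{U_{2\eps}},\qquad|d\zeta|\leq(1+|d\psi|)1_{U_{2\eps}}\quad\text{a.e.}
\end{equation}
For each $\alpha$, the functions $V^\alpha_j=\zeta\,\partial_j\psi^\alpha$, extended by zero, form a compactly supported Lipschitz vector field on $\IR^m$. By \eqref{hess},
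\begin{equation}\label{dV}
\partial_iV^\alpha_j=\zeta S^\alpha_{ij}+E^\alpha_{ij},
\end{equation}
where
\[
E^\alpha_{ij}=\partial_i\zeta\,\partial_j\psi^\alpha+\zeta\,{}^M\Gamma^k_{ij}\,\partial_k\psi^\alpha-\zeta\,{}^N\Gamma^\alpha_{\beta\gamma}(\psi)\,\partial_i\psi^\beta\partial_j\psi^\gamma.
\]
The Christoffel symbols are bounded, so \eqref{cut} gives $|E^\alpha_{ij}|\lesssim1_{U_{2\eps}}F$. As $S^\alpha_{ij}$ is symmetric in $i,j$ and has $g$-trace $(\Delta\psi)^\alpha$, the curl and the divergence of $V^\alpha$ are
\begin{align*}
\partial_iV^\alpha_j-\partial_jV^\alpha_i&=E^\alpha_{ij}-E^\alpha_{ji},\\
\delta^{ij}\partial_iV^\alpha_j&=\zeta(\Delta\psi)^\alpha+\delta^{ij}E^\alpha_{ij}+(\delta^{ij}-g^{ij})\,\zeta S^\alpha_{ij}.
\end{align*}
By \eqref{freeze}, $|\delta^{ij}-g^{ij}|\lesssim\eps$ on $U_{2\eps}$. Hence \eqref{dV} and Lemma \ref{divcurl}, applied to each $V^\alpha$, yield
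\[
\|\zeta\Hess(\psi)\|_p\leq C_0\|1_{U_{2\eps}}F\|_p+C_0\,\eps\|\zeta\Hess(\psi)\|_p
\]
with $C_0=C_0(p,m,n)\geq2$. The left hand side is finite, because $\zeta\Hess(\psi)$ is continuous and compactly supported. Choose $\eps=1/(2C_0)$, absorb the last term, and use $\zeta\geq\eps1_{U_\eps}$.
\end{proof}

It remains to integrate \eqref{loc} in $x$ and $y$, and to rescale.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in M$ and write $B_t=B^M_t(x_0)$ for $t>0$. Assume first that both harmonic radii exceed $1$, and integrate \eqref{loc} over $(x,y)\in B_{t+1}\times N$. Since
\[
z\in U_s(x,y)\iff(x,y)\in B^M_s(z)\times B^N_s(\psi(z)),
\]
Tonelli's theorem gives
\[
\int_{B_t}w_\eps\,|\Hess(\psi)|^p\lesssim\int_{B_{t+2}}w_{2\eps}\,F^p,\qquad w_s(z):=\vol\,B^M_s(z)\cdot\vol\,B^N_s(\psi(z)).
\]
By \eqref{volume}, both weights are comparable to $\eps^{m+n}$. Therefore
\begin{equation}\label{unit}
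\|1_{B_t}\Hess(\psi)\|_p\lesssim\|1_{B_{t+2}}F\|_p\quad\text{for all }t>0.
\end{equation}

In general, let $a=r/2$ and $0<R<\rh(N)$. The metrics $a^{-2}g$ and $R^{-2}h$ have harmonic radii greater than $1$, so \eqref{unit} holds for them. This change of metrics preserves the connections. It multiplies $|\Hess(\psi)|$ and $|\Delta\psi|$ by $a^2/R$, multiplies $|d\psi|$ by $a/R$, and multiplies the measure of $M$ by a constant. In terms of $g$ and $h$ we thus have, for all $t>0$,
\[
\|1_{B_t}\Hess(\psi)\|_p\lesssim\|\Delta\psi\|_p+r^{-1}\|d\psi\|_p+R^{-1}\|1_{B_{t+r}}d\psi\|_{2p}^2.
\]
The last norm is finite, as $B_{t+r}$ is relatively compact. Letting first $R\uparrow\rh(N)$ and then $t\to\infty$ proves \eqref{new}, including the case $\rh(N)=\infty$.
\end{proof}

\begin{remark}
The charts entered only through \eqref{chart}. Neither their harmonicity nor the H\"older bound on $\partial_kg^{ij}$ was used, so Theorem \ref{main} remains true if both requirements are deleted from the definition of $\rh$.

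On the other hand, both first order terms in \eqref{new} are needed. For the linear one, consider the harmonic function $x_1x_2$ on $\IR^2$. For the quadratic one, let $\psi:\IR^2\to\mathbb{S}^2$ be the inverse stereographic projection. It is harmonic, and $|d\psi|=2\sqrt2/(1+|x|^2)$ lies in $\LL^p$ and is not constant, so that $\Hess(\psi)\not\equiv0$. Without the quadratic term, letting $r\to\infty$ in \eqref{new} would give a contradiction.
\end{remark}

\appendix

\section{On the volume of small balls}

We verify \eqref{volume}. Let $\phi$ be a normalized chart at $x$ and let $0<s<1$. By \eqref{chart}, the volume density lies between $2^{-m}$ and $2^m$, so it suffices to show that
\[
B^{\IR^m}_{s/2}(0)\subset\phi(B_s(x))\subset B^{\IR^m}_{2s}(0).
\]
The chart changes the length of curves by a factor of at most $2$. Applied to minimizing geodesics from $x$, this gives the second inclusion. For the first, let $v\notin\phi(B_s(x))$, and let $v'$ be the first point of the segment from $0$ to $v$ that lies outside the open set $\phi(B_s(x))$. Since $\overline{B_s(x)}$ is a compact subset of $B_1(x)$, we have $v'=\phi(z)$ with $\dist(x,z)=s$. The curve $\phi^{-1}([0,v'])$ joins $x$ to $z$ and has length at most $2|v'|$. Hence $|v|\geq|v'|\geq s/2$.

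\end{document}
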